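\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\cir}{circ}

\begin{document}
\title{Finding Short Cylinders on Hyperelliptic Translation Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every translation surface of unit area contains a cylinder of closed geodesics. The bound on the length of the shortest one, due to Vorobets, is doubly exponential in the genus. We prove a singly exponential bound, $g^{O(g^2)}$, for every holomorphic $1$-form on a hyperelliptic curve of genus $g$, whatever the orders of its zeros. This follows from the bound $n^{O(n^2)}$ for quadratic differentials on the sphere with $n$ singular points. For these we also give an effective quadratic lower bound, with singly exponential constants, on the number of cylinders in any interval of directions.

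The proof replaces the usual induction on saddle connections by an estimate on cross-ratios along a Teichm\"uller disk.
\end{abstract}

\maketitle

\section{Introduction}

A half-translation surface is a closed Riemann surface together with a nonzero meromorphic quadratic differential whose poles are simple. The differential defines a flat metric of finite area, with cone points at its zeros and poles, which we call the singular points. Squares of holomorphic $1$-forms give translation surfaces. A closed geodesic which misses the singular points belongs to a maximal open annulus of parallel closed geodesics, called a \emph{cylinder}. The modulus $\Mod(C)$ of a cylinder is its height divided by its circumference $\cir(C)$. Since $\area(C)=\Mod(C)\cir(C)^2$, a lower bound on the modulus gives an upper bound on the circumference. Throughout, we put
$$K(n)=n^{cn^2},\qquad c=3\cdot 10^5 .$$

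\begin{theorem}\label{t:main}
Let $S$ be a half-translation surface.
\begin{enumerate}
\item If $S$ has genus zero and $n$ singular points, then $S$ contains a cylinder $C$ with
$$\Mod(C)\geq K(n)^{-2}\quad\text{and}\quad \cir(C)\leq K(n)\sqrt{\area(S)}.$$
\item If $S$ is given by a holomorphic $1$-form on a hyperelliptic curve of genus $g\geq2$, then the same conclusion holds with $n=3g+1$.
\end{enumerate}
\end{theorem}

Because Theorem \ref{t:main} assumes nothing about the geometry of $S$, it applies to every affine image of $S$ as well. This gives many cylinders.

\begin{theorem}\label{t:count}
Let $S$ be a half-translation sphere of area $1$ with $n$ singular points, let $s$ be the length of its shortest saddle connection, and let $K=K(n)$. Let $I\subset\mathbb{R}/\pi\mathbb{Z}$ be an interval of directions. If $L\geq 40nK^2/(s|I|)$, then the number of cylinders with direction in $I$ and circumference at most $L$ is at least
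$$\frac{|I|\,L^2}{1600\,nK^4}.$$
\end{theorem}

The double of a simply connected polygon with horizontal and vertical sides is a half-translation sphere, so Theorem \ref{t:count} applies to periodic billiard orbits in such a polygon, with $n$ the number of corners.

The existence of a cylinder was proved by Masur (\cite{Masur86}), and Smillie (\cite{Smillie}) found a direct geometric proof. Vorobets (\cite{Vorobets96}, \cite{Vorobets05}) made the result effective. The earlier quantitative results closest to ours are the following.
\begin{enumerate}
\item A translation surface of area $1$ and total cone angle $2\pi m$ has a cylinder of circumference at most $2^{2^{4m}}$ and area at least $1/m$ (\cite{Vorobets05}).
\item Quadratic lower bounds go back to \cite{Masur88}, and explicit, doubly exponential constants are given in \cite{Vorobets05}. Counts in an interval of directions are studied by Marchese, Trevi\~no and Weil (\cite{MTW}), whose treatment of cylinders uses Vorobets' constant, and, for saddle connections, by Dozier (\cite{Dozier}).
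\item In genus zero, the results of \cite{EKZ} and \cite{EMM} determine the averaged asymptotics of the area-weighted count of cylinders on every surface. They do not bound the length at which the first cylinder appears.
\end{enumerate}
The double exponential comes from an induction which makes saddle connections short one at a time, at a cost that is squared at each step. To our knowledge no singly exponential bound was known for either class of surfaces in Theorem \ref{t:main}.

Our proof has no induction. Suppose that a large ball in the Teichm\"uller disk of a sphere $S$ contains no surface with a cylinder of modulus greater than $1$. An integration by parts over Voronoi cells shows that the logarithm of every cross-ratio on $S$ is then Lipschitz on this ball, with constant $O(n)$. It follows that the conformal distance between two regular points, which is a harmonic function plus a term of linear growth, grows in nearly all directions. This is impossible, since on each surface in the ball a definite proportion of the pairs of points lie together in a flat disk.

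The argument needs genus zero, and we do not settle whether a singly exponential bound holds for all translation surfaces. We do not claim that $K(n)$ is sharp and, unlike \cite{Vorobets05}, we do not bound the area of the cylinder from below.

\subsection*{Background}

Let $S=(\hat{\mathbb{C}},q)$ be a half-translation sphere and let $\Sigma_0$ be its set of $n$ singular points. Since $q$ has at least four poles, $n\geq4$. By the Gauss--Bonnet theorem the cone angles at the points of $\Sigma_0$ add up to $2\pi(n-2)$. Near a regular point there is a \emph{flat coordinate} $w$ with $q=dw^2$, unique up to translation and sign. We write $dA$ for flat area. A \emph{saddle connection} is a geodesic segment which joins singular points and has none in its interior. Each side of a cylinder is bounded by saddle connections.

For $\lambda$ in the unit disk $\mathbb{D}$, let $S_\lambda$ be the half-translation sphere with the same underlying set as $S$ and with flat coordinates
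$$\frac{w+\lambda\bar w}{\sqrt{1-|\lambda|^2}} .$$
These surfaces form the \emph{Teichm\"uller disk} of $S$. The identity map $S_\lambda\to S$ preserves the area measure, the singular points and the cylinders. It multiplies lengths by at most $\sqrt{(1+|\lambda|)/(1-|\lambda|)}$. Hence every cylinder $C$ satisfies
\begin{equation}\label{eq:modulus}
\Mod_S(C)\geq\frac{1-|\lambda|}{1+|\lambda|}\Mod_{S_\lambda}(C)\geq\frac{1-|\lambda|^2}{4}\Mod_{S_\lambda}(C).
\end{equation}
If $q=q(z)\,dz^2$ in a global coordinate $z$, the complex structure of $S_\lambda$ has Beltrami coefficient $\lambda\bar q/|q|$. We will use the following two classical theorems.

\begin{theorem}[\cite{AhlforsBers}; {\cite[Chapter V]{Ahlfors}}]\label{t:AB}
Let $\|\mu\|_\infty\leq1$. For $\lambda\in\mathbb{D}$, let $f_\lambda$ be the quasiconformal homeomorphism of $\hat{\mathbb{C}}$ which fixes $0,1,\infty$ and has Beltrami coefficient $\lambda\mu$. Then $f_\lambda(a)$ is continuous in $(\lambda,a)$ and holomorphic in $\lambda$, and for $a\neq0,1,\infty$,
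$$\frac{d}{d\lambda}\Big|_{\lambda=0}f_\lambda(a)=-\frac1\pi\iint_{\mathbb{C}}\mu(z)\frac{a(a-1)}{z(z-1)(z-a)}\,dx\,dy .$$
\end{theorem}

\begin{theorem}[Koebe; see {\cite[Section 1.3]{Pommerenke}}]\label{t:Koebe}
Let $F$ be holomorphic and injective on $\{|w|<\delta\}$.
\begin{enumerate}
\item The image of $F$ contains the open disk of radius $\delta|F'(0)|/4$ about $F(0)$.
\item If $|w|\leq\delta/2$, then $|F'(w)|\geq\frac{4}{27}|F'(0)|$ and $|F(w)-F(0)|\leq2\delta|F'(0)|$.
\end{enumerate}
\end{theorem}

Finally we recall the Voronoi decomposition (\cite[Section 4]{MasurSmillie}). Let $\Sigma\supset\Sigma_0$ be a set of $N$ points. The points of $S$ with more than one shortest path to $\Sigma$ form a finite graph, the \emph{Voronoi graph}. Its edges are geodesic segments, along which there are exactly two shortest paths, and its vertices have valence at least $3$. Its complement consists of $N$ open disks, one about each point of $\Sigma$. Since $S$ is a sphere, Euler's formula shows that there are at most $3N-6$ edges.

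\section{Cross-ratios on spheres without tall cylinders}

We call a cylinder \emph{tall} if its modulus is greater than $1$. In this section $S$ is a half-translation sphere, $\Sigma\supset\Sigma_0$ is a set of $N$ points, and $r(x)$ is the distance from $x$ to $\Sigma$. For $x\notin\Sigma$, the inverse of a flat coordinate centered at $x$ extends to a holomorphic local isometry
$$e_x:\{|w|<r(x)\}\to S-\Sigma .$$
For $\delta\leq r(x)$, the image of $\{|w|<\delta\}$ is the metric ball $B(x,\delta)$.

\begin{lemma}\label{l:disk}
If $S$ has no tall cylinder, then $e_x$ is injective on $\{|w|<r(x)/2\}$.
\end{lemma}

\begin{proof}
Write $r=r(x)$ and $D=\{|w|<r\}$. Suppose $e_x(p)=e_x(p')$, where $p\neq p'$ and $|p|,|p'|<r/2$. Then there is a map $\gamma(w)=\pm w+b$ with $\gamma(p)=p'$ such that $e_x\circ\gamma=e_x$ near $p$. By analytic continuation this identity holds on the convex set $D\cap\gamma^{-1}(D)$.

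If the sign is negative, $\gamma$ is a half-turn about $(p+p')/2\in D$. This contradicts the local injectivity of $e_x$ at that point. So $\gamma$ is the translation by $v=p'-p$, and $0<|v|<r$. For each $u$ perpendicular to $v$ with $|u|\leq r/2$, the segment from $p+u$ to $p'+u$ lies in $D$, and $e_x$ maps it onto a closed geodesic which misses $\Sigma$. This continuous family of parallel closed geodesics lies in one cylinder. That cylinder has height at least $r$ and circumference at most $|v|$, so it is tall.
\end{proof}

\begin{corollary}\label{c:logder}
Assume $S$ has no tall cylinder. Let $F:S\to\hat{\mathbb{C}}$ be a conformal isomorphism whose zero and pole lie in $\Sigma$. Then $|F'/F|\leq8/r$ on $S-\Sigma$, the derivative being taken in a flat coordinate.
\end{corollary}

\begin{proof}
By Lemma \ref{l:disk}, $F\circ e_x$ is holomorphic and injective on $\{|w|<r(x)/2\}$. It omits the value $0$, so Theorem \ref{t:Koebe}(1) gives $r(x)|F'(x)|/8\leq|F(x)|$.
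\end{proof}

The function $r^{-2}$ is not integrable, and it has mass at every scale on which the points of $\Sigma$ cluster. The next lemma shows that, for a holomorphic function, the contributions of all these scales cancel.

\begin{lemma}\label{l:voronoi}
Let $\Phi$ be an integrable holomorphic function on $S-\Sigma$ with $|\Phi|\leq M/r^2$. Then
$$\Big|\int_S\Phi\,dA\Big|\leq\pi M(3N-6).$$
\end{lemma}

\begin{proof}
Let $x$ be a point which is neither in $\Sigma$ nor on the Voronoi graph, and let $w$ be a flat coordinate near $x$. Continue $w$ along the shortest path from $x$ to $\Sigma$, and let $w_0$ be its limit at the far end. Then $w_0$ is locally independent of $x$, and $|w-w_0|=r$. The $1$-form
$$\beta=\Phi\cdot\overline{(w-w_0)}\,dw$$
is unchanged when $w$ is translated or replaced by $-w$. It is therefore defined on each Voronoi cell minus its center, and there $d\beta=\Phi\,d\bar w\wedge dw=2i\,\Phi\,dA$.

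Remove the set $\{r<\epsilon\}$ and apply Stokes' theorem to each cell. The small circles contribute at most $\epsilon\int_{\{r=\epsilon\}}|\Phi|\,|dw|$. Since $\Phi$ is integrable, this tends to $0$ along some sequence $\epsilon\to0$.

Each edge $E$ of the Voronoi graph is traversed twice, in opposite directions. Continue a flat coordinate along $E$, and let $w_0$ and $w_1$ be the values obtained as above from the two sides of $E$. They are distinct, because the two shortest paths leave $E$ in different directions. Put $b=|w_1-w_0|$. The two boundary values of $\beta$ differ by $\Phi\cdot\overline{(w_1-w_0)}\,dw$. The edge develops onto a segment of the perpendicular bisector of $w_0$ and $w_1$, so $r^2=b^2/4+t^2$ along $E$ for a suitable arclength parameter $t$. Thus the contribution of $E$ has absolute value at most
$$b\int_E|\Phi|\,dt\leq Mb\int_{-\infty}^{\infty}\frac{dt}{b^2/4+t^2}=2\pi M.$$
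Adding over at most $3N-6$ edges and dividing by $|2i|$ proves the lemma.
\end{proof}

Choose the global coordinate on $S$ so that $0,1,\infty$ are singular points, and let $f_\lambda$ be the map of Theorem \ref{t:AB} for $\mu=\bar q/|q|$. It is a conformal isomorphism $S_\lambda\to\hat{\mathbb{C}}$. The \textbf{cross-ratio} of four distinct points $x_1,\dots,x_4$ of $S$ is
$$\chi(\lambda)=\frac{(f_\lambda(x_1)-f_\lambda(x_3))(f_\lambda(x_2)-f_\lambda(x_4))}{(f_\lambda(x_2)-f_\lambda(x_3))(f_\lambda(x_1)-f_\lambda(x_4))}.$$
It is a holomorphic function on $\mathbb{D}$ without zeros, and it does not depend on the normalization of $f_\lambda$.

\begin{proposition}\label{p:crossratio}
If $S_\lambda$ has no tall cylinder, then the cross-ratio of any four distinct points satisfies
$$(1-|\lambda|^2)\Big|\frac{\chi'(\lambda)}{\chi(\lambda)}\Big|\leq192n+384 .$$
\end{proposition}

\begin{proof}
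The identity
$$(w+\lambda\bar w)+\nu\,\overline{(w+\lambda\bar w)}=(1+\bar\lambda\nu)w+(\lambda+\nu)\bar w$$
shows that $(S_\lambda)_\nu$ has the same complex structure as $S_{(\lambda+\nu)/(1+\bar\lambda\nu)}$. The derivative of this subscript at $\nu=0$ is $1-|\lambda|^2$. Replacing $S$ by $S_\lambda$, we may therefore assume $\lambda=0$.

Let $\Sigma=\Sigma_0\cup\{x_1,\dots,x_4\}$, so that $N\leq n+4$. For this proof, use the coordinate $z$ in which $x_1,\dots,x_4$ are $a,1,0,\infty$, and normalize $f_\lambda$ accordingly. Then $\chi(\lambda)=f_\lambda(a)$. Put $F_1=z$ and $F_2=(z-a)/(z-1)$, and let
$$\varphi(z)\,dz^2=\frac{dF_1}{F_1}\cdot\frac{dF_2}{F_2}=\frac{(a-1)\,dz^2}{z(z-1)(z-a)} .$$
Since $dA=|q|\,dx\,dy$, Theorem \ref{t:AB} gives
$$\frac{\chi'(0)}{\chi(0)}=-\frac1\pi\iint\frac{\bar q}{|q|}\varphi\,dx\,dy=-\frac1\pi\int_S\Phi\,dA,\qquad\Phi=\frac{\varphi}{q}.$$
The function $\Phi$ is holomorphic on $S-\Sigma$, and it is integrable because $\varphi\,dz^2$ has only simple poles. In a flat coordinate $\Phi=(F_1'/F_1)(F_2'/F_2)$, so $|\Phi|\leq64/r^2$ by Corollary \ref{c:logder}. By Lemma \ref{l:voronoi}, $|\chi'(0)/\chi(0)|\leq64(3n+6)$.
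\end{proof}

\section{Forcing a tall cylinder}

From now on $S$ has area $1$, and $r$ denotes the distance to $\Sigma_0$. For distinct regular points $x$ and $y$, define
$$k_\lambda(x,y)=\frac{|f_\lambda'(x)|\,|f_\lambda'(y)|}{|f_\lambda(x)-f_\lambda(y)|^2},$$
where the derivatives are taken in flat coordinates of $S_\lambda$. One may think of $-\log k_\lambda$ as a conformal distance between $x$ and $y$. For $\alpha>0$, put
$$J_\alpha(\lambda)=\int_S\int_Sk_\lambda(x,y)^\alpha\,dA(x)\,dA(y).$$
The measure $dA\times dA$ is a probability measure, and it is the same for every $\lambda$. We first bound $J_\alpha$ on a single surface, and then show that its averages over circles decay.

\begin{lemma}\label{l:static}
If $S_\lambda$ has no tall cylinder and $0<\alpha\leq1/2$, then
$$\frac{9^{-\alpha}}{64n}\leq J_\alpha(\lambda)\leq(512\pi n)^\alpha .$$
\end{lemma}

\begin{proof}
We work in the metric $d$ of $S_\lambda$ and omit $\lambda$ from the notation. Every point is joined to $\Sigma_0$ by a segment of length $r$, and the total cone angle is $2\pi(n-2)$. Hence
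\begin{equation}\label{eq:near}
\area\{r<t\}\leq\pi(n-2)t^2\qquad\text{for all }t>0.
\end{equation}
Note that $f$ is finite at all regular points.

For the lower bound, fix $x$ and put $\delta=r(x)/2$. By Lemma \ref{l:disk} the ball $B(x,\delta)$ is an embedded flat disk, so $\pi\delta^2\leq1$. For $y\in B(x,\delta/2)$ other than $x$, Theorem \ref{t:Koebe}(2) gives
$$k(x,y)\geq\frac{4/27}{4\delta^2}\geq\frac{\pi}{27}>\frac19 .$$
These points $y$ fill an area $\pi r(x)^2/16$. By (\ref{eq:near}), $r^2\geq1/(2\pi n)$ on a set of area at least $1/2$. So $k>1/9$ on a set of pairs of measure at least $1/(64n)$.

For the upper bound, put $\delta=\min\{r(x)/2,\,r(y)/2,\,d(x,y)\}$. Since $f$ is injective and $y\notin B(x,\delta)$, Lemma \ref{l:disk} and Theorem \ref{t:Koebe}(1) give $|f(x)-f(y)|\geq\delta|f'(x)|/4$. The same holds with $x$ and $y$ exchanged, so $k\leq16/\delta^2$. If $r(x)\geq2t$, then $B(x,t)$ has area at most $\pi t^2$. Together with (\ref{eq:near}), this shows that the pairs with $\delta<t$ have measure at most $8\pi(n-2)t^2+\pi t^2\leq8\pi nt^2$. Thus the pairs with $k>u^2$ have measure at most $128\pi n/u^2$, and
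$$J_{1/2}\leq\int_0^\infty\min\{1,128\pi n/u^2\}\,du=\sqrt{512\pi n}.$$
By Jensen's inequality, $J_\alpha\leq J_{1/2}^{2\alpha}$.
\end{proof}

The next lemma is a classical estimate on integral means, of the kind used by Makarov (\cite{Makarov}). The proof by a differential inequality follows the method of \cite[Chapter 8]{Pommerenke}. We include it because our hypothesis holds only on a smaller disk.

\begin{lemma}\label{l:means}
Let $0<\rho_0\leq1$. Let $G$ be holomorphic without zeros on $\{|\lambda|<\rho_0\}$, and suppose $(1-|\lambda|^2)|G'/G|\leq B$ there. Then for $\alpha>0$ and $0\leq\rho<\rho_0$,
$$\frac1{2\pi}\int_0^{2\pi}|G(\rho e^{i\theta})|^\alpha\,d\theta\leq|G(0)|^\alpha(1-\rho^2)^{-\alpha^2B^2/4}.$$
\end{lemma}

\begin{proof}
Denote the left side by $U(\rho)$. Put $\kappa=\alpha^2B^2/4$, $V(\rho)=(1-\rho^2)^{-\kappa}$ and $Q(\rho)=4\kappa/(1-\rho^2)^2$. We have $\Delta|G|^\alpha=\alpha^2|G'/G|^2|G|^\alpha\leq Q|G|^\alpha$. Averaging over circles gives $(\rho U')'\leq\rho QU$. Direct computation gives $(\rho V')'=\rho(1+\kappa\rho^2)QV\geq\rho QV$. Therefore
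$$\big(\rho(U'V-UV')\big)'=(\rho U')'V-U(\rho V')'\leq0 .$$
The function $\rho(U'V-UV')$ vanishes at $\rho=0$, so it is nonpositive, and $U/V$ is nonincreasing.
\end{proof}

\begin{proposition}\label{p:decay}
Put $B=300n$ and $\alpha=2/B^2$. Let $0<\rho_0<1$, and suppose no surface $S_\lambda$ with $|\lambda|<\rho_0$ has a tall cylinder. Then for $0\leq\rho<\rho_0$,
$$\frac1{2\pi}\int_0^{2\pi}J_\alpha(\rho e^{i\theta})\,d\theta\leq(1-\rho^2)^{1/B^2}J_\alpha(0).$$
\end{proposition}

\begin{proof}
Fix distinct regular points $x$ and $y$, and a flat coordinate $w$ of $S$ centered at each of them. Let $D_x(\lambda)$ and $D_y(\lambda)$ be the derivatives of $f_\lambda$ at these points with respect to the holomorphic coordinates $w+\lambda\bar w$ of $S_\lambda$. They are nonzero. Put
$$G(\lambda)=\frac{D_x(\lambda)D_y(\lambda)}{(f_\lambda(x)-f_\lambda(y))^2}.$$
The flat coordinates of $S_\lambda$ differ from $w+\lambda\bar w$ by the factor $(1-|\lambda|^2)^{-1/2}$, so
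\begin{equation}\label{eq:drift}
k_\lambda(x,y)=(1-|\lambda|^2)\,|G(\lambda)| .
\end{equation}

For small $t>0$, let $x_t$ and $y_t$ be the points $w=t$ in the two charts. Let $\chi_t$ be the cross-ratio of $x_t,y_t,x,y$, and put
$$G_t(\lambda)=-\frac{\chi_t(\lambda)}{t^2(1+\lambda)^2}.$$
At $x_t$ and $y_t$ we have $w+\lambda\bar w=t(1+\lambda)$, so $G_t(\lambda)\to G(\lambda)$ for each $\lambda$ as $t\to0$. Since $(1-|\lambda|^2)/|1+\lambda|\leq2$ and $n\geq4$, Proposition \ref{p:crossratio} gives
$$(1-|\lambda|^2)|G_t'/G_t|\leq192n+388\leq B\qquad\text{for }|\lambda|<\rho_0 .$$
The values $G_t(0)$ converge, so this inequality bounds the holomorphic functions $G_t$ uniformly on $\{|\lambda|<\rho_0\}$. By Vitali's theorem they converge locally uniformly there. Hence $G$ is holomorphic on this disk and satisfies the same inequality.

By (\ref{eq:drift}) and Lemma \ref{l:means},
$$\frac1{2\pi}\int_0^{2\pi}k_{\rho e^{i\theta}}(x,y)^\alpha\,d\theta\leq(1-\rho^2)^{\alpha-\alpha^2B^2/4}\,k_0(x,y)^\alpha .$$
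The exponent $\alpha-\alpha^2B^2/4$ equals $1/B^2$. Now integrate over $x$ and $y$, using Tonelli's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
In both parts the bound on the circumference follows from the bound on the modulus, because $\Mod(C)\cir(C)^2\leq\area(S)$.

For (1), we may scale $S$ to have area $1$. Let $B$ and $\alpha$ be as in Proposition \ref{p:decay}, and define $\rho_0\in(0,1)$ by
$$1-\rho_0^2=\tfrac12(128n)^{-B^2}.$$
Suppose no $S_\lambda$ with $|\lambda|<\rho_0$ has a tall cylinder. Lemma \ref{l:static} and Proposition \ref{p:decay} then give, for all $\rho<\rho_0$,
$$\frac{9^{-\alpha}}{64n}\leq(1-\rho^2)^{1/B^2}(512\pi n)^\alpha .$$
Since $\alpha=2/(300n)^2$, we have $(9\cdot512\pi n)^\alpha\leq2$. Hence $1-\rho^2\geq(128n)^{-B^2}$, which is false for $\rho$ close to $\rho_0$.

So some $S_\lambda$ with $|\lambda|<\rho_0$ has a tall cylinder $C$. Because $n\geq4$, we have $128n\leq n^{9/2}$ and $8\leq n^2$. By (\ref{eq:modulus}),
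$$\Mod_S(C)\geq\tfrac18(128n)^{-B^2}\geq n^{-405000n^2-2}\geq K(n)^{-2}.$$

For (2), let $\omega$ be the $1$-form. The hyperelliptic involution sends $\omega$ to $-\omega$, so $\omega^2$ descends to a quadratic differential with at most simple poles on the quotient sphere. Its singular points are the $2g+2$ branch points, where it has odd order, and the images of at most $g-1$ pairs of other zeros of $\omega$. Since $K$ is increasing, part (1) gives a cylinder $C$ on the sphere with modulus at least $K(3g+1)^{-2}$. The double cover is the one on which the quadratic differential acquires a square root. It already has a square root on $C$, so $C$ lifts isometrically. The lift lies in a cylinder of $S$ with the same circumference and at least the same height.
\end{proof}

\section{Counting cylinders in an interval of directions}

We pass from one cylinder to many by the scheme of \cite{Masur88}, in the form used in \cite{MTW} and \cite{Dozier}: an approximation property gives a lower bound on a sum of reciprocal lengths, and an upper bound on the count shows that short cylinders cannot account for this sum. To keep the constants small, we order the cylinders by modulus.

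Let $S$, $s$, $K$ and $I$ be as in Theorem \ref{t:count}. For a cylinder $C$, let $\theta_C$ be its direction, and put
$$\ell_C=\Mod(C)^{-1/2}=\frac{\cir(C)}{\sqrt{\area(C)}} .$$
Then $s\leq\cir(C)\leq\ell_C$. In particular, $s\leq K$ by Theorem \ref{t:main}.

\begin{lemma}\label{l:dirichlet}
For every direction $\theta$ and every $R\geq1$, there is a cylinder $C$ with
$$\ell_C\leq KR\qquad\text{and}\qquad\ell_C\,|\sin(\theta-\theta_C)|\leq K/R .$$
\end{lemma}

\begin{proof}
Let $T\in SL_2(\mathbb{R})$ contract the direction $\theta$ by the factor $R$ and expand the perpendicular direction by the same factor. By Theorem \ref{t:main}, some cylinder $C$ has modulus at least $K^{-2}$ on the surface $TS$. Let $v$ be a vector of length $\ell_C$ in the direction $\theta_C$. Since $T$ preserves area, the modulus of $C$ on $TS$ is $|Tv|^{-2}$. Thus $|Tv|\leq K$, which gives both inequalities.
\end{proof}

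\begin{lemma}\label{l:upper}
For $X>0$, the number $P(X)$ of cylinders with $\theta_C\in I$ and $\ell_C\leq X$ is at most $n(|I|X^2+1)$.
\end{lemma}

\begin{proof}
If two distinct cylinders $C$ and $C'$ meet, they are not parallel, and a closed geodesic of $C'$ crosses $C$ from one side to the other. Hence
$$\cir(C)\cir(C')\,|\sin(\theta_C-\theta_{C'})|\geq\area(C).$$
The same holds with $\area(C')$ on the right, so $\ell_C\ell_{C'}|\sin(\theta_C-\theta_{C'})|\geq1$.

Divide $I$ into at most $|I|X^2+1$ intervals of length less than $X^{-2}$. The cylinders with $\ell_C\leq X$ whose directions lie in one of these intervals are pairwise disjoint. The core curves of $j$ disjoint cylinders cut the sphere into $j+1$ pieces. Each piece contains one side of the boundary of a cylinder, and hence a singular point. So $j<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
Put $R=L/K$. Then $R\geq40nK/(s|I|)$, and $R\geq1$ because $s\leq K$ and $|I|\leq\pi$. Let $\mathcal{C}$ be the set of cylinders with $\theta_C\in I$ and $\ell_C\leq L$. All of them have circumference at most $L$.

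Let $\theta$ lie in the middle third of $I$, and let $C$ be given by Lemma \ref{l:dirichlet}. The distance from $\theta$ to $\theta_C$ in $\mathbb{R}/\pi\mathbb{Z}$ is at most
$$\frac{\pi K}{2R\,\ell_C}\leq\frac{\pi K}{2Rs}<\frac{|I|}{3},$$
so $C\in\mathcal{C}$. Thus the intervals of length $\pi K/(R\ell_C)$ centered at the directions $\theta_C$, for $C\in\mathcal{C}$, cover the middle third of $I$. Consequently
\begin{equation}\label{eq:all}
\sum_{C\in\mathcal{C}}\frac1{\ell_C}\geq\frac{R|I|}{3\pi K}\geq\frac{R|I|}{10K}.
\end{equation}

Put $X=R/(80nK)$. If $X<s$, there are no terms with $\ell_C\leq X$. Otherwise, by partial summation and Lemma \ref{l:upper}, these terms add up to at most
\begin{equation}\label{eq:short}
\frac{P(X)}{X}+\int_s^X\frac{P(t)}{t^2}\,dt\leq2n|I|X+\frac ns\leq\frac{R|I|}{20K}.
\end{equation}
By (\ref{eq:all}) and (\ref{eq:short}), the remaining terms add up to at least $R|I|/(20K)$. Each of them is less than $1/X$, so their number is at least
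$$\frac{XR|I|}{20K}=\frac{|I|\,L^2}{1600\,nK^4}. \qedhere$$
\end{proof}

\begin{thebibliography}{MTW18}

\bibitem[AB60]{AhlforsBers}
Lars Ahlfors and Lipman Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. (2) \textbf{72} (1960), 385--404.

\bibitem[Ahl06]{Ahlfors}
Lars Ahlfors, \emph{Lectures on quasiconformal mappings}, second ed., University Lecture Series, vol.~38, American Mathematical Society, Providence, RI, 2006.

\bibitem[Doz19]{Dozier}
Benjamin Dozier, \emph{Equidistribution of saddle connections on translation surfaces}, J. Mod. Dyn. \textbf{14} (2019), 87--120.

\bibitem[EKZ14]{EKZ}
Alex Eskin, Maxim Kontsevich, and Anton Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014), 207--333.

\bibitem[EMM15]{EMM}
Alex Eskin, Maryam Mirzakhani, and Amir Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\mathbb{R})$ action on moduli space}, Ann. of Math. (2) \textbf{182} (2015), 673--721.

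\bibitem[Mak85]{Makarov}
Nikolai Makarov, \emph{On the distortion of boundary sets under conformal mappings}, Proc. London Math. Soc. (3) \textbf{51} (1985), 369--384.

\bibitem[Mas86]{Masur86}
Howard Masur, \emph{Closed trajectories for quadratic differentials with an application to billiards}, Duke Math. J. \textbf{53} (1986), 307--314.

\bibitem[Mas88]{Masur88}
Howard Masur, \emph{Lower bounds for the number of saddle connections and closed trajectories of a quadratic differential}, Holomorphic functions and moduli, Vol.~I, Math. Sci. Res. Inst. Publ., vol.~10, Springer, New York, 1988, pp.~215--228.

\bibitem[MS91]{MasurSmillie}
Howard Masur and John Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. (2) \textbf{134} (1991), 455--543.

\bibitem[MTW18]{MTW}
Luca Marchese, Rodrigo Trevi\~no, and Steffen Weil, \emph{Diophantine approximations for translation surfaces and planar resonant sets}, Comment. Math. Helv. \textbf{93} (2018), 225--289.

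\bibitem[Pom92]{Pommerenke}
Christian Pommerenke, \emph{Boundary behaviour of conformal maps}, Grundlehren der mathematischen Wissenschaften, vol.~299, Springer, Berlin, 1992.

\bibitem[Smi00]{Smillie}
John Smillie, \emph{The dynamics of billiard flows in rational polygons}, Dynamical systems, ergodic theory and applications, Encyclopaedia Math. Sci., vol.~100, Springer, Berlin, 2000, pp.~360--382.

\bibitem[Vor96]{Vorobets96}
Yaroslav Vorobets, \emph{Planar structures and billiards in rational polygons: the Veech alternative}, Russian Math. Surveys \textbf{51} (1996), 779--817.

\bibitem[Vor05]{Vorobets05}
Yaroslav Vorobets, \emph{Periodic geodesics on generic translation surfaces}, Algebraic and topological dynamics, Contemp. Math., vol.~385, American Mathematical Society, Providence, RI, 2005, pp.~205--258.

\end{thebibliography}

\end{document}
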